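# The exact Hoeffding constant for Markov chains, and matrix inequalities with the matrix variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Markov chain whose $i$th step contracts mean-zero functions in $L^2$ by a factor $\lambda_i$, and centred functions $f_i$ whose ranges have lengths $2a_i$. We prove that $\sum_i f_i(Y_i)$ is sub-Gaussian with variance proxy
$$\sum_i a_i^2+2\sum_{i<j}\lambda_i\cdots\lambda_{j-1}\,a_ia_j .$$
This is the smallest possible proxy for every choice of $n$, $(a_i)$ and $(\lambda_i)$. It strictly improves the inequalities of Rao and of Fan, Jiang and Sun. We also prove matrix Hoeffding, Bennett and Bernstein inequalities for Markov chains, with sharp constants, in which the variance parameter is the norm of a sum rather than a sum of norms. This answers a question of Neeman, Shi and Ward.

## 1. Introduction

Let $Y_1,\dots,Y_n$ be a Markov chain on arbitrary measurable spaces. Write $\pi_i$ for the law of $Y_i$, and $P_iu(y)=\mathbb E[u(Y_{i+1})\mid Y_i=y]$. We do not assume stationarity, homogeneity or reversibility. Fix numbers $\lambda_i\in[0,1]$ such that
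$$\|P_iu\|_{L^2(\pi_i)}\le\lambda_i\|u\|_{L^2(\pi_{i+1})}\qquad\text{whenever }\mathbb E\,u(Y_{i+1})=0. \tag{1}$$
For a stationary chain with transition operator $A$ and averaging operator $E_\pi$, one can take $\lambda_i=\lambda:=\|A-E_\pi\|_{L^2(\pi)\to L^2(\pi)}$. For $\lambda<1$ we write
$$\alpha=\frac{1+\lambda}{1-\lambda}.$$

### 1.1 Previous results

**Scalar sums.** Let the chain be stationary, and let $S=\sum_i f_i(Y_i)$ with $\mathbb Ef_i(Y_i)=0$. If $|f_i|\le a_i$, the main theorem of Rao [R] states that
$$\Pr\Big[|S|\ge u\big(\textstyle\sum_i a_i^2\big)^{1/2}\Big]\le 2\exp\big(-u^2(1-\lambda)/(64e)\big).$$
The best known bound is due to Fan, Jiang and Sun [FJS], building on León and Perron [LP] and Miasojedow [M]. If $f_i$ takes values in an interval of length $2a_i$, then
$$\mathbb Ee^{\theta S}\le\exp\Big(\frac{\theta^2}{2}\,\alpha\sum_i a_i^2\Big). \tag{2}$$
Kachaiev [K] recently gave a short proof of (2). The constant $\alpha$ is optimal in the limit of many equal weights.

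For inhomogeneous chains satisfying (1), Zanetti [Z] obtained a variance proxy of order $n\max_i a_i^2\cdot\max_j\sum_{i\le j}\lambda_i\cdots\lambda_{j-1}$.

**Matrix sums.** Let $S=\sum_iF_i(Y_i)$, where the $F_i$ are centred Hermitian $d\times d$ matrices. Garg, Lee, Song and Srivastava [GLSS] proved the matrix expander Chernoff bound. Neeman, Shi and Ward [NSW] proved Hoeffding and Bernstein inequalities with prefactor $d^{2-\pi/4}$. Their variance parameters are, respectively, $\sum_i a_i^2$ (for spectra in intervals of lengths $2a_i$) and $\sum_i\|\mathbb EF_i^2\|$. A 2026 preprint [So], which I know only through the account in [K, §3], obtains the matrix Hoeffding bound with prefactor $d$ and the exponent of (2).

These parameters are sums of norms. For independent summands, Tropp [T] showed that one can use the norm of a sum, such as $\|\sum_i\mathbb EF_i^2\|$, which can be smaller by a factor of $d$. Such an improvement under a spectral gap is posed as an open problem in [NSW, §1.1]. Bounds sensitive to the matrix variance are known for scalar multiples of fixed matrices [R], and under the stronger assumption of $\psi$-mixing [VS].

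### 1.2 New results

Put $\Lambda_{ii}=1$ and $\Lambda_{ij}=\Lambda_{ji}=\lambda_i\cdots\lambda_{j-1}$ for $i<j$. For $a\in[0,\infty)^n$ let
$$v(a)=\sum_{i,j=1}^n\Lambda_{ij}a_ia_j .$$
In the tail bounds below, $r>0$ and the variance parameter is assumed positive.

**Theorem 1 (exact Hoeffding inequality).** Assume (1). Suppose that $\mathbb Ef_i(Y_i)=0$ and that $f_i$ takes values in an interval of length $2a_i$. Then $S=\sum_if_i(Y_i)$ satisfies
$$\mathbb Ee^{\theta S}\le e^{\theta^2v(a)/2}\quad(\theta\in\mathbb R),\qquad \Pr[|S|\ge r]\le2e^{-r^2/(2v(a))}.$$
For every $n$, $(a_i)$ and $(\lambda_i)$ there is a two-state example in which the first inequality fails if $v(a)$ is replaced by any smaller number.

To compare with (2), take $\lambda_i=\lambda$ and set $a_i=0$ for $i\notin\{1,\dots,n\}$. Then
$$v(a)=\alpha\sum_ia_i^2-\frac12\sum_{i,j\in\mathbb Z}\lambda^{|i-j|}(a_i-a_j)^2 .$$
So Theorem 1 is strictly stronger than (2) whenever $0<\lambda<1$ and $a\ne0$. The size of the gain depends on the weights.

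- For $a_i\equiv1$ we have $v=\alpha n-2\lambda(1-\lambda^n)/(1-\lambda)^2$, so the gain is of lower order as $n\to\infty$.
- For discounted weights $a_i=q^i$ with $0<q<1$, the factor $\alpha$ is replaced by $(1+q\lambda)/(1-q\lambda)$ as $n\to\infty$.
- For weights concentrated at widely separated times, the proxy improves by a factor approaching $\alpha$, which is unbounded as $\lambda\to1$.

Theorem 1 also allows some of the $\lambda_i$ to equal $1$.

In the remaining theorems, $\mathbb H_d$ denotes the complex Hermitian $d\times d$ matrices. The $F_i$ are bounded measurable $\mathbb H_d$-valued functions with $\mathbb EF_i(Y_i)=0$. We write $S=\sum_iF_i(Y_i)$, and $H\in\mathbb H_d$ is an arbitrary fixed matrix.

**Theorem 2 (matrix Hoeffding).** Assume (1) with $\lambda_i=\lambda<1$. Suppose that $F_i(y)^2\preceq V_i$ for all $y$, where $V_i\in\mathbb H_d$ is fixed. Then for all real $\theta$,
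$$\mathbb E\operatorname{tr}e^{H+\theta S}\le\operatorname{tr}\exp\Big(H+\frac{\alpha\theta^2}{2}\sum_iV_i\Big).$$
Consequently,
$$\Pr[\lambda_{\max}(S)\ge r]\le d\exp\Big(-\frac{r^2}{2\alpha\|\sum_iV_i\|}\Big).$$

For $\lambda e^x<1$ define
$$\psi(x)=e^x-1-x+\frac{\lambda(e^x-1)^2}{1-\lambda e^x},\qquad\text{and put}\qquad\beta=\frac\alpha2-\frac1{6\alpha}.$$

**Theorem 3 (matrix Bennett and Bernstein).** Assume (1) with $\lambda_i=\lambda<1$. Suppose that $F_i(y)\preceq bI$ for all $i$ and $y$, where $b>0$. If $\theta>0$ and $\lambda e^{\theta b}<1$, then
$$\mathbb E\operatorname{tr}e^{H+\theta S}\le\operatorname{tr}\exp\Big(H+\frac{\psi(\theta b)}{b^2}\sum_i\mathbb EF_i(Y_i)^2\Big). \tag{3}$$
Consequently, with $\sigma^2=\|\sum_i\mathbb EF_i(Y_i)^2\|$,
$$\Pr[\lambda_{\max}(S)\ge r]\le d\exp\Big(-\frac{r^2}{2(\alpha\sigma^2+\beta br)}\Big). \tag{4}$$

The constant $\alpha$ in Theorem 2 and the function $\psi$ in (3) are optimal (Section 6). At $\lambda=0$ we have $\alpha=1$ and $\beta=1/3$. Then (4) is exactly Tropp's matrix Bernstein inequality, and Theorem 2 has the optimal constant of [MJCFT]. The function $\psi$ already appears in [NSW], which refines [JSF] and gives (3) for $d=1$, stationary chains and $|F_i|\le b$. The new feature of Theorems 2 and 3 is the matrix variance.

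Finally, Theorem 1 extends to matrices at a cost of less than 8%.

**Theorem 4.** Assume (1). Suppose that for all $y$ the spectrum of $F_i(y)$ lies in a fixed interval of length $2a_i$. Then for all real $\theta$,
$$\mathbb E\operatorname{tr}e^{H+\theta S}\le e^{1.08\,\theta^2v(a)/2}\operatorname{tr}e^H .$$

### 1.3 Method

We use a scale of Hilbert norms that weight the mean and the fluctuation of a function differently. A Markov step moves along the scale in one direction at no cost. Multiplication by $e^{f}$ moves in the other direction, at a cost that we compute by differentiation.

In this language, the proofs of (2) use two fixed norms of the scale, given by the León–Perron operator and its inverse. We choose the norms separately at each time. Differentiating a norm with a moving index is an idea from Gross's work on hypercontractivity [G].

For matrices we use the multivariate trace inequality of [SBT] and lift to Hilbert–Schmidt space, following [GLSS, NSW, So].

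## 2. A scale of norms

Let $\mathcal K$ be a finite-dimensional real Hilbert space with norm $|\cdot|$, and let $\pi$ be a probability measure. On $L^2(\pi;\mathcal K)$ write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm, and $\mathbb E$ for the $\pi$-mean. Vectors in $\mathcal K$ are identified with constant functions. Functions whose values are operators on $\mathcal K$ are always bounded and measurable, and act pointwise. For operators, $\|\cdot\|$ is the operator norm.

For $0<\tau<1$ define
$$\kappa(\tau)=\frac{1-\tau}{\tau},\qquad N_\tau(u)^2=|\mathbb Eu|^2+\kappa(\tau)\,\|u-\mathbb Eu\|^2 .$$
In particular, $N_{1/2}$ is the $L^2$ norm.

**Lemma 5.** Assume (1). Let $M_1,\dots,M_n$ be operator-valued functions, and let $\tau_i^\pm\in(0,1)$. Suppose that
$$\lambda_i^2\,\kappa(\tau_i^-)\le\kappa(\tau_{i+1}^+)\qquad(1\le i<n), \tag{5}$$
and that $N_{\tau_i^+}(M_iu)\le C_iN_{\tau_i^-}(u)$ for all $i$ and all $u\in L^2(\pi_i;\mathcal K)$. Then
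$$\big\|\mathbb E[M_1(Y_1)\cdots M_n(Y_n)]\big\|\le C_1\cdots C_n .$$

*Proof.* The operator $P_i$ preserves means and constants. Applying (1) in each coordinate of $\mathcal K$ and using (5) gives $N_{\tau_i^-}(P_iu)\le N_{\tau_{i+1}^+}(u)$.

Fix $x\in\mathcal K$, and set $u_n=M_nx$ and $u_i=M_iP_iu_{i+1}$. By the Markov property, $\mathbb Eu_1=\mathbb E[M_1(Y_1)\cdots M_n(Y_n)]x$. Hence
$$|\mathbb Eu_1|\le N_{\tau_1^+}(u_1)\le C_1\cdots C_n\,N_{\tau_n^-}(x)=C_1\cdots C_n|x|.\qquad\square$$

The next lemma is the main estimate.

**Lemma 6.** Let $0<\tau^-<\tau^+<1$ and $\gamma=\tau^+-\tau^-$. Let $T$ be an operator-valued function with $\mathbb ET=0$, and let $u_0\in L^2(\pi;\mathcal K)$.

(a) Suppose that $\|T(y)-\mu I\|\le a$ for some real $\mu$ and all $y$. Here $T(y)$ need not be self-adjoint. Then
$$N_{\tau^+}(e^Tu_0)\le e^{a^2/(2\gamma)}N_{\tau^-}(u_0).$$

(b) Suppose that $T(y)$ is self-adjoint and $T(y)^2\preceq V$ for all $y$, where $V$ is a fixed self-adjoint operator on $\mathcal K$. Then
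$$N_{\tau^+}\big(e^{T-V/(2\gamma)}u_0\big)\le N_{\tau^-}(u_0).$$

*Proof.* Let $B=0$ in case (a) and $B=V/(2\gamma)$ in case (b). For $s\in[0,1]$ put
$$\tau=\tau^-+\gamma s,\qquad p=\tau(1-\tau)\le\tfrac14,\qquad u=e^{s(T-B)}u_0 .$$
Write $u=m+\tau g$, where $m=\mathbb Eu$ and $\mathbb Eg=0$. Then $N:=N_\tau(u)$ satisfies
$$N^2=|m|^2+p\|g\|^2 .$$

We have $\frac{d}{ds}\kappa(\tau)=-\gamma/\tau^2$ and $\kappa(\tau)(u-m)=(1-\tau)g$. Differentiating the definition of $N_\tau(u)^2$ therefore gives
$$\frac12\frac{d}{ds}N^2=\big\langle m+(1-\tau)g,\ (T-B)(m+\tau g)\big\rangle-\frac\gamma2\|g\|^2 .$$
Let $T_\tau=\tau T^*+(1-\tau)T$. Since $\langle m,Tm\rangle=0$, $\langle g,Bm\rangle=0$ and $\langle g,Tg\rangle=\langle g,T_\tau g\rangle$, we obtain
$$\frac12\frac{d}{ds}N^2=\langle g,T_\tau(m+pg)\rangle-\frac\gamma2\|g\|^2-\langle m,Bm\rangle-p\langle g,Bg\rangle. \tag{6}$$

(a) We claim that
$$\langle g,T_\tau(m+pg)\rangle\le a\,\|g\|\,N. \tag{7}$$
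We may assume $g\ne0$. Put $h=g/\|g\|$, $\xi=|m|$ and $\eta=p\|g\|$. Choose a unit vector $e\in\mathcal K$ with $m=\xi e$. Then $e$ and $h$ are orthonormal in $L^2(\pi;\mathcal K)$.

The operator $G=T_\tau-\mu I$ is a convex combination of $T-\mu I$ and its adjoint, so $\|G\|\le a$. Hence its compression
$$\Gamma=\begin{pmatrix}\langle e,Ge\rangle&\langle e,Gh\rangle\\ \langle h,Ge\rangle&\langle h,Gh\rangle\end{pmatrix}$$
has norm at most $a$. Since $\mathbb ET_\tau=0$, we have $\Gamma_{11}=-\mu$. Thus
$$\langle h,T_\tau(\xi e+\eta h)\rangle=\xi\,\Gamma_{21}+\eta(\Gamma_{22}-\Gamma_{11})=\operatorname{tr}(\Gamma^{\mathsf T}Z),\qquad Z=\begin{pmatrix}-\eta&0\\ \xi&\eta\end{pmatrix}.$$
The singular values $s_1,s_2$ of $Z$ satisfy
$$(s_1+s_2)^2=\operatorname{tr}(Z^{\mathsf T}Z)+2|\det Z|=\xi^2+4\eta^2=|m|^2+4p^2\|g\|^2\le N^2,$$
because $4p\le1$. Duality of the operator and trace norms now proves (7).

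By (6) and (7),
$$\frac12\frac{d}{ds}N^2\le a\|g\|N-\frac\gamma2\|g\|^2\le\frac{a^2}{2\gamma}N^2 .$$
Integrating over $[0,1]$ proves (a).

(b) Here $T_\tau=T$. Since $V$ is constant and $\mathbb Eg=0$,
$$\langle g,T(m+pg)\rangle-\frac\gamma2\|g\|^2\le\frac{\|T(m+pg)\|^2}{2\gamma}\le\langle m,Bm\rangle+p^2\langle g,Bg\rangle .$$
As $B\succeq0$ and $p^2\le p$, the right side of (6) is nonpositive. $\square$

## 3. The exact Hoeffding inequality

We prove an operator version, which will also yield Theorem 4.

**Proposition 7.** Assume (1). Let $T_i$ be operator-valued functions with $\mathbb ET_i(Y_i)=0$ and $\|T_i(y)-\mu_iI\|\le a_i$ for all $y$, where $\mu_i\in\mathbb R$. Then
$$\big\|\mathbb E\big[e^{T_1(Y_1)}\cdots e^{T_n(Y_n)}\big]\big\|\le e^{v(a)/2}.$$

*Proof.* Increasing $a_i$ or $\lambda_i$ preserves the hypotheses, so by continuity we may assume that all of them are positive. Fix $\varepsilon>0$ and define positive numbers by
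$$L_1=R_n=\varepsilon,\qquad L_{i+1}=\lambda_i(L_i+a_i),\qquad R_i=\lambda_i(R_{i+1}+a_{i+1}).$$
Set
$$w_i=L_i+a_i+R_i,\qquad\tau_i^-=\frac{R_i}{w_i},\qquad\tau_i^+=\frac{R_i+a_i}{w_i}.$$
Condition (5) holds with equality:
$$\kappa(\tau_{i+1}^+)=\frac{L_{i+1}}{R_{i+1}+a_{i+1}}=\lambda_i^2\,\frac{L_i+a_i}{R_i}=\lambda_i^2\,\kappa(\tau_i^-).$$

Since $\tau_i^+-\tau_i^-=a_i/w_i$, Lemma 6(a) lets us take $C_i=e^{a_iw_i/2}$ in Lemma 5. The norm in question is therefore at most $\exp(\frac12\sum_ia_iw_i)$.

As $\varepsilon\to0$, we have $L_i\to\sum_{j<i}\Lambda_{ij}a_j$ and $R_i\to\sum_{j>i}\Lambda_{ij}a_j$. Hence $\sum_ia_iw_i\to v(a)$. $\square$

**Proof of Theorem 1.** Apply Proposition 7 with $\mathcal K=\mathbb R$ and $T_i=\theta f_i$, whose values lie in an interval of half-length $|\theta|a_i$. This gives the bound on $\mathbb Ee^{\theta S}$. Markov's inequality with $\theta=\pm r/v(a)$ gives the tail bound.

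For optimality, let $Y_1$ be a uniform random sign and let $Y_{i+1}=\epsilon_iY_i$. Here the $\epsilon_i$ are random signs with $\mathbb E\epsilon_i=\lambda_i$, independent of each other and of $Y_1$. Each $Y_i$ is uniform, and the mean-zero functions are the multiples of $y$, so (1) holds. Also $\mathbb EY_iY_j=\Lambda_{ij}$. For $f_i(y)=a_iy$ we get $\mathbb ES^2=v(a)$, so
$$\mathbb Ee^{\theta S}=1+\tfrac12\theta^2v(a)+O(\theta^4)\qquad(\theta\to0).$$
Hence no smaller proxy is valid. When all $\lambda_i$ are equal, this chain is stationary and reversible. $\square$

## 4. Matrix Hoeffding inequalities

We use one external result, the case $p=2$ of [SBT, Corollary 3.3]. Let
$$\rho(t)=\frac{\pi}{2(1+\cosh\pi t)},\qquad z=z(t)=\frac{1+\mathrm it}{2}.$$
The function $\rho$ is a probability density on $\mathbb R$. For all $H_1,\dots,H_k\in\mathbb H_d$,
$$\log\operatorname{tr}\exp\Big(\sum_jH_j\Big)\le\int_{\mathbb R}\rho(t)\log\big\|e^{zH_1}\cdots e^{zH_k}\big\|_{\mathrm{HS}}^2\,dt. \tag{8}$$

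From now on $\mathcal K=\mathbb H_d$, with the real inner product $\operatorname{tr}(WW')$. For $X\in\mathbb H_d$ and fixed $t$, define operators on $\mathcal K$ by
$$\mathcal J_XW=\tfrac12(XW+WX),\qquad \mathcal U_XW=e^{\mathrm itX/2}We^{-\mathrm itX/2},\qquad \mathcal C_XW=e^{zX}We^{\bar zX}.$$
We suppress the dependence on $t$. In an eigenbasis of $X$ with eigenvalues $x_j$, the operator $\mathcal J_X$ multiplies the $(j,k)$ entry by $(x_j+x_k)/2$. This gives the following facts.

- $\mathcal J_X$ is self-adjoint, the map $X\mapsto\mathcal J_X$ is linear and order-preserving, and $\mathcal J_I=I$.
- $\mathcal J_X^2\preceq\mathcal J_{X^2}$.
- $\mathcal U_X$ is orthogonal and commutes with $\mathcal J_X$, and $\mathcal C_X=\mathcal U_Xe^{\mathcal J_X}$.

**Lemma 8.** Let $X_1,\dots,X_k$ be bounded random Hermitian matrices, and let $K\in\mathbb H_d$ be fixed. Then
$$\log\mathbb E\operatorname{tr}\exp\Big(K+\sum_jX_j\Big)\le\log\operatorname{tr}e^K+\int_{\mathbb R}\rho(t)\log\big\|\mathbb E[\mathcal C_{X_1}\cdots\mathcal C_{X_k}]\big\|\,dt .$$

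*Proof.* Apply (8) to the list $K/2,X_1,\dots,X_k,K/2$. The squared Hilbert–Schmidt norm on the right is
$$Z_t=\big\langle e^{K/2},\,\mathcal C_{X_1}\cdots\mathcal C_{X_k}e^{K/2}\big\rangle_{\mathcal K}.$$
It is bounded above and below by positive constants, uniformly in $t$. By Jensen's inequality,
$$\mathbb E\exp\int\rho(t)\log\frac{Z_t}{\mathbb EZ_t}\,dt\le\mathbb E\int\rho(t)\frac{Z_t}{\mathbb EZ_t}\,dt=1 .$$
So the left side of the lemma is at most $\int\rho(t)\log\mathbb EZ_t\,dt$. Finally, $\mathbb EZ_t\le\|\mathbb E[\mathcal C_{X_1}\cdots\mathcal C_{X_k}]\|\operatorname{tr}e^K$. $\square$

**Proof of Theorem 2.** By scaling we may take $\theta=1$, and by continuity $\lambda>0$. For every $i$ choose
$$\tau_i^-=\tau^-=\frac{\lambda}{1+\lambda},\qquad\tau_i^+=\tau^+=\frac1{1+\lambda}. \tag{9}$$
Then $\kappa(\tau^-)=1/\lambda$ and $\kappa(\tau^+)=\lambda$, so (5) holds. Each of the intervals $[\tau^-,\frac12]$ and $[\frac12,\tau^+]$ has length $\gamma=1/(2\alpha)$.

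Let $X_i=F_i-\frac\alpha2V_i$. Apply Lemma 6(b) on each of these two intervals, with $T=\frac12\mathcal J_{F_i}$ and $V=\frac14\mathcal J_{V_i}$. Its hypotheses hold because $\mathbb ET=0$ and $\mathcal J_{F_i}^2\preceq\mathcal J_{F_i^2}\preceq\mathcal J_{V_i}$. Moreover $T-V/(2\gamma)=\frac12\mathcal J_{X_i}$. So $e^{\mathcal J_{X_i}/2}$ is a contraction from $N_{\tau^-}$ to $N_{1/2}$, and also from $N_{1/2}$ to $N_{\tau^+}$.

The pointwise orthogonal operator $\mathcal U_{X_i}$ preserves the $L^2$ norm $N_{1/2}$. Therefore
$$\mathcal C_{X_i}=e^{\mathcal J_{X_i}/2}\,\mathcal U_{X_i}\,e^{\mathcal J_{X_i}/2}$$
is a contraction from $N_{\tau^-}$ to $N_{\tau^+}$, for every $t$. By Lemma 5,
$$\big\|\mathbb E[\mathcal C_{X_1(Y_1)}\cdots\mathcal C_{X_n(Y_n)}]\big\|\le1 .$$
Lemma 8 with $K=H+\frac\alpha2\sum_iV_i$ proves the first assertion.

The tail bound follows from $\Pr[\lambda_{\max}(S)\ge r]\le e^{-\theta r}\,\mathbb E\operatorname{tr}e^{\theta S}$ with $\theta=r/(\alpha\|\sum_iV_i\|)$. $\square$

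**Proof of Theorem 4.** Take $\theta=1$, and write $F_i=G_i+\mu_iI$ with $\|G_i(y)\|\le a_i$. Then $\mathcal C_{F_i}=e^{T_i}$, where $T_iW=zF_iW+\bar zWF_i$ and $\mathbb ET_i=0$. Since $z+\bar z=1$,
$$(T_i-\mu_iI)W=zG_iW+\bar zWG_i .$$
In an eigenbasis of $G_i(y)$, this map multiplies each entry by a number $zx+\bar zx'$ with $x,x'\in[-a_i,a_i]$. By convexity, the modulus is largest at a corner of this square. Hence $\|T_i(y)-\mu_iI\|\le a_i\max(1,|t|)$.

Proposition 7 and Lemma 8 give
$$\mathbb E\operatorname{tr}e^{H+S}\le e^{c\,v(a)/2}\operatorname{tr}e^H,\qquad c=\int_{\mathbb R}\rho(t)\max(1,t^2)\,dt .$$
Since $\int_{|t|>s}\rho(t)\,dt=2/(1+e^{\pi s})\le2e^{-\pi s}$,
$$c\le1+\int_1^\infty4se^{-\pi s}\,ds=1+4e^{-\pi}(\pi^{-1}+\pi^{-2})<1.08.\qquad\square$$

## 5. Proof of Theorem 3

Direct calculation shows that for $\lambda e^x<1$,
$$\psi(x)=\frac{(1-\lambda)^2}{e^{-x}-\lambda}-(1-\lambda)-x=(1-\lambda)^2\sum_{k\ge1}\lambda^{k-1}(e^{kx}-1-kx). \tag{10}$$
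The function $(e^x-1-x)/x^2$ is positive and increasing on $\mathbb R$. Hence $\psi(x)/x^2$ is positive and increasing on its domain.

**Proof of (3).** By scaling we may take $\theta=1$, and by continuity $\lambda>0$. Use the parameters (9). On $L^2(\pi_i;\mathcal K)$, let $Q$ be the León–Perron operator $Qu=\mathbb Eu+\lambda(u-\mathbb Eu)$. Then
$$N_{\tau^+}(u)=\|Q^{1/2}u\|,\qquad N_{\tau^-}(u)=\|Q^{-1/2}u\|.$$

Put $B_i=\psi(b)b^{-2}\,\mathbb EF_i(Y_i)^2$. Apply Lemma 8 with $K=H+\sum_iB_i$ to the list formed by the $n$ consecutive triples $-B_i/2,\ F_i(Y_i),\ -B_i/2$. By Lemma 5, it suffices to prove that for every $i$ and $t$,
$$\big\|Q^{1/2}\,\mathcal C_{-B_i/2}\,\mathcal C_{F_i}\,\mathcal C_{-B_i/2}\,Q^{1/2}\big\|\le1. \tag{11}$$

Fix $i$, and write $T=\mathcal J_{F_i}$ and $\mathcal B=\mathcal J_{B_i}\succeq0$. The orthogonal operator $\mathcal U_{-B_i/2}$ is constant and commutes with both $Q$ and $\mathcal B$, so it can be removed from both ends of (11). What remains is $E^*\mathcal U_{F_i}E$, where
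$$E=e^{T/2}e^{-\mathcal B/2}Q^{1/2}.$$
It is therefore enough to show that $EE^*\preceq I$, which is equivalent to
$$e^{-\mathcal B/2}Qe^{-\mathcal B/2}\preceq e^{-T}. \tag{12}$$

We prove (12) by a resolvent argument, adapting [M, K] to the operator $\mathcal B$. Since $T\preceq bI$ and $\lambda e^b<1$, the operator $D=e^{-T}-\lambda I$ is uniformly positive. Also
$$\psi(T)\preceq\psi(b)b^{-2}\,T^2\preceq\psi(b)b^{-2}\mathcal J_{F_i^2},$$
so $\mathbb E\psi(T)\preceq\mathcal B$. By (10) and $\mathbb ET=0$,
$$\mathbb E[D^{-1}]=\frac{(1-\lambda)I+\mathbb E\psi(T)}{(1-\lambda)^2}\preceq\frac{(1-\lambda)I+\mathcal B}{(1-\lambda)^2}=:C^{-1}.$$

Let $u=m+\delta$ with $m=\mathbb Eu$, and let $x=Cm\in\mathcal K$. Expanding $\|D^{1/2}u-D^{-1/2}x\|^2\ge0$ gives
$$\langle u,Du\rangle\ge2\langle m,x\rangle-\langle x,\mathbb E[D^{-1}]x\rangle\ge\langle m,Cm\rangle .$$
Hence
$$\langle u,e^{-T}u\rangle\ge\langle m,(\lambda I+C)m\rangle+\lambda\|\delta\|^2 .$$
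For $s\ge0$ we have
$$\lambda+\frac{(1-\lambda)^2}{1-\lambda+s}=1-\frac{(1-\lambda)s}{1-\lambda+s}\ge\frac1{1+s}\ge e^{-s}.$$
Thus $\lambda I+C\succeq e^{-\mathcal B}$. Since also $I\succeq e^{-\mathcal B}$,
$$\langle u,e^{-T}u\rangle\ge\langle m,e^{-\mathcal B}m\rangle+\lambda\langle\delta,e^{-\mathcal B}\delta\rangle=\langle u,e^{-\mathcal B/2}Qe^{-\mathcal B/2}u\rangle .$$
This proves (12), and hence (3). $\square$

**Proof of (4).** We claim that for $0<x<1/\beta$,
$$\lambda e^x<1\qquad\text{and}\qquad\psi(x)\le\frac{\alpha x^2}{2(1-\beta x)}. \tag{13}$$

First, $y\coth y\ge(15+6y^2)/(15+y^2)$ for $y>0$, because
$$(15+y^2)\,y\cosh y-(15+6y^2)\sinh y=\sum_{k\text{ odd}}(k-1)(k-3)(k-5)\frac{y^k}{k!}\ge0 .$$
Next, $\alpha\ge1$ gives $\beta\ge\alpha/3$. So $x<3/\alpha$, and hence $x^2/60\le x/(6\alpha)$. Taking $y=x/2$, we get
$$\frac x2\coth\frac x2\ge1+\frac{x^2/12}{1+x^2/60}\ge1+\frac{x^2/12}{1+x/(6\alpha)}.$$
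Consequently
$$\frac{x(1-\lambda e^x)}{(1-\lambda)(e^x-1)}=\frac x2\coth\frac x2-\frac{\alpha x}2\ge\frac{1-\beta x}{1+x/(6\alpha)}>0 .$$
This shows that $\lambda e^x<1$. The left side equals $x/(x+\psi(x))$, and rearranging gives (13).

By (3) and (13), for $0<\theta<1/(\beta b)$,
$$\Pr[\lambda_{\max}(S)\ge r]\le d\exp\Big(-\theta r+\frac{\alpha\sigma^2\theta^2}{2(1-\beta b\theta)}\Big).$$
The choice $\theta=r/(\alpha\sigma^2+\beta br)$ gives (4). $\square$

## 6. Sharpness

Theorem 1 is optimal for every choice of its parameters, as shown in Section 3.

For Theorem 2, take the same example with $d=1$, $a_i=1$ and $\lambda_i=\lambda$. Then $\mathbb ES^2/n\to\alpha$, so $\alpha$ cannot be decreased.

For (3), take $d=b=1$ and $q=1/n$. Consider the stationary chain on $\{0,1\}$ that keeps its state with probability $\lambda$ and otherwise resamples it from the Bernoulli$(q)$ law. Let $F_i(y)=y-q$, so that $\sum_i\mathbb EF_i^2\to1$ as $n\to\infty$.

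The number of runs of ones converges in law to a Poisson variable of mean $1-\lambda$. The run lengths converge to independent variables taking the value $k\ge1$ with probability $(1-\lambda)\lambda^{k-1}$. So $S$ converges in law to a centred compound Poisson variable, whose log moment generating function is $\psi$ by (10). Fatou's lemma gives $\liminf_n\log\mathbb Ee^{\theta S}\ge\psi(\theta)$. Hence $\psi$ cannot be decreased at any admissible $\theta$.

The one constant left undetermined is that of Theorem 4. Its optimal value lies between $1$ and $1.08$. It equals $1$ for $d=1$ by Theorem 1, and I do not know whether it equals $1$ in all dimensions.

## References

[FJS] J. Fan, B. Jiang, Q. Sun, *Hoeffding's inequality for general Markov chains and its applications to statistical learning*, J. Mach. Learn. Res. 22 (2021).

[GLSS] A. Garg, Y. T. Lee, Z. Song, N. Srivastava, *A matrix expander Chernoff bound*, STOC 2018.

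[G] L. Gross, *Logarithmic Sobolev inequalities*, Amer. J. Math. 97 (1975).

[JSF] B. Jiang, Q. Sun, J. Fan, *Bernstein's inequalities for general Markov chains*, arXiv:1805.10721.

[K] O. Kachaiev, *A short operator proof of Hoeffding inequalities for Markov chains*, arXiv:2609.23098.

[LP] C. A. León, F. Perron, *Optimal Hoeffding bounds for discrete reversible Markov chains*, Ann. Appl. Probab. 14 (2004).

[MJCFT] L. Mackey, M. I. Jordan, R. Y. Chen, B. Farrell, J. A. Tropp, *Matrix concentration inequalities via the method of exchangeable pairs*, Ann. Probab. 42 (2014).

[M] B. Miasojedow, *Hoeffding's inequalities for geometrically ergodic Markov chains on general state space*, Statist. Probab. Lett. 87 (2014).

[NSW] J. Neeman, B. Shi, R. Ward, *Concentration inequalities for sums of Markov-dependent random matrices*, Inf. Inference (2024); arXiv:2303.02150.

[R] S. Rao, *A Hoeffding inequality for Markov chains*, Electron. Commun. Probab. 24 (2019); arXiv:1806.11519.

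[So] Song (first author), preprint on matrix Hoeffding bounds for Markov chains (2026), as cited in [K, §3].

[SBT] D. Sutter, M. Berta, M. Tomamichel, *Multivariate trace inequalities*, Comm. Math. Phys. 352 (2017).

[T] J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012).

[VS] A. Van Werde, J. Sanders, *Matrix concentration inequalities with dependent summands and sharp leading-order terms*, preprint (2023).

[Z] L. Zanetti, *Matrix concentration inequalities for time-inhomogeneous Markov chains*, arXiv:2605.24445.
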